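# Symmetric Jacobian algebras from closed surfaces in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ladkani proved that the quivers with potentials of triangulated closed surfaces are not rigid and have finite-dimensional symmetric Jacobian algebras. These quivers are the case $m=2$ of the Fock–Goncharov quivers for $\mathrm{PGL}_m$. We prove the theorem for every $m$, over any field. We give a necessary and sufficient condition on the puncture terms for finite-dimensionality, an explicit symmetrizing form, and the Cartan matrix. For $m\ge3$ the algebras are wild and periodic of period four. We also show that a generic potential has a symmetric Jacobian algebra and that no potential on these quivers is rigid.

## 1. Introduction

Let $S$ be a closed connected oriented surface with a finite non-empty set $M$ of punctures, other than a sphere with fewer than four punctures.

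### 1.1. Known results

Ladkani [La1] proved that Labardini-Fragoso's quivers with potentials [LF] for $(S,M)$ are not rigid and have finite-dimensional symmetric Jacobian algebras. For the four-punctured sphere he needs a condition on the scalars. Finite-dimensionality for spheres is also in [TV]. The theorem was extended to triangulation algebras and weighted surface algebras, which are tame and periodic of period four [La2, ES]. The non-degenerate potentials were studied in [GLS, GLM].

The quivers of [La1] are the case $m=2$ of the quivers $Q_m(T)$ of Fock and Goncharov [FG]. For $m\geq3$, the best results I know are the following.

* Goncharov [Go] introduced a potential on $Q_m(T)$. Smith [Sm] realized certain generic potentials in Fukaya categories.
* Abrikosov [Ab] proved that for $\mathrm{PGL}_3$ the strongly generic potentials form a finite-dimensional family up to right-equivalence. He expected finite-dimensionality in every rank.
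* Goncharov and Shen [GS] proved that the Donaldson–Thomas transformation is a cluster transformation when $|M|\ge2$. Such a result is the standard route to Jacobi-finiteness of non-degenerate potentials (cf. [BDP]). So the bare existence of a Jacobi-finite potential for $|M|\ge2$ is not claimed as new here. On a general quiver there need not be one [CT].

### 1.2. New results

Fix a field $K$, an integer $m\ge2$, and an ideal triangulation $T$ in which each puncture $p$ has valence $n_p\ge3$. Such a triangulation exists [La1, §5]. **We exclude only the four-punctured sphere with $m=2$**, which is part (b) of Ladkani's theorem.

Subdivide each triangle of $T$ into $m^2$ small triangles, using the points with integer barycentric coordinates $(a,b,c)$, $a+b+c=m$. Colour the $\binom m2$ inverted small triangles black. The vertices of $Q=Q_m(T)$ are the subdivision points other than the punctures. Its arrows are the sides of the black triangles. If a triangle has corners $p,q,r$ in counterclockwise order, the arrows parallel to $qr$ point from $q$ towards $r$.

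Since all $n_p\ge 3$, the quiver has no loops or 2-cycles. It cuts $S$ into black triangles, one disc around each puncture, and *white cells*. A white cell is a triangle or a quadrilateral straddling an arc.

For $1\le a\le m-1$, the arrows along which the coordinate at $p$ equals $a$ form a cycle $L_{p,a}$ of length $n_p(m-a)$ around $p$. We call it a *ring*. Choose power series $f_{p,a}\in tK[[t]]$ and put

$$W_f=\sum(\text{black cycles})-\sum(\text{white cycles})+\sum_{p,a}f_{p,a}(L_{p,a}).$$

Let $\Lambda$ be the completed Jacobian algebra of $(Q,W_f)$. For $m=2$ and linear $f$, this is the potential of [La1]. Put

$$c_{p,a}(t)=tf'_{p,a}(t)=\sum_{j\ge1}c_{p,a,j}t^j,\qquad \lambda_{p,i}=\sum_{a<i}c_{p,a}\quad(1\le i\le m).$$

Call $f$ *regular* if $\lambda_{p,1},\dots,\lambda_{p,m}$ are pairwise distinct for every $p$. In that case set

$$D_p(a,b)=\sum_{i\le\min(a,b)}\ \sum_{k>\max(a,b)}\operatorname{ord}_t(\lambda_{p,i}-\lambda_{p,k}).$$

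A vertex $u$ of $Q$ has two or three non-zero coordinates. Let $I(u)$ be the list, with repetitions, of the corresponding pairs (puncture, coordinate).

**Theorem A.** *The algebra $\Lambda$ is finite-dimensional if and only if $f$ is regular. If $f$ is regular, then:*

1. *$\Lambda$ is symmetric and $W_f$ is not rigid.*
2. *$\dim e_u\Lambda e_v=\sum D_p(a,b)$, summed over $(p,a)\in I(u)$ and $(p,b)\in I(v)$ with the same puncture $p$.*
3. *$\Lambda$ is periodic of period four as a bimodule. It is wild if $m\ge3$ and $K$ is algebraically closed.*

For linear $f_{p,a}=\kappa_{p,a}t$, regularity says that $\kappa_{p,a}+\dots+\kappa_{p,b}\ne0$ for all $a\le b$. For $m=3$ this is Abrikosov's strong genericity, up to sign conventions. In the regular linear case

$$\dim\Lambda=\frac{m^2(m^2-1)(4m^2-1)}{180}\sum_{p\in M}n_p^2. \tag{1}$$

For $m=2$ this is Ladkani's formula $\sum n_p^2$.

**Theorem B.**

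1. *Let $K$ be algebraically closed. For some $N$ there is a dense Zariski-open set $U$ of potentials modulo cycles of length $\ge N$ with the following property. Every potential whose truncation lies in $U$ has Jacobian algebra isomorphic to that of a regular $W_f$, of dimension (1).*
2. *Over any field, no quiver mutation-equivalent to $Q$ has a rigid potential.*
3. *Let $K$ be algebraically closed. Every iterated mutation of $(Q,W_f)$, with $f$ regular, has a finite-dimensional symmetric Jacobian algebra. If $K$ is also uncountable, every quiver mutation-equivalent to $Q$ has a non-degenerate potential with finite-dimensional symmetric Jacobian algebra.*

Flips are realized by mutations [FG], so Theorem B carries the results to other triangulations. By [Am] we obtain Hom-finite 2-Calabi–Yau cluster categories in every rank, including for once-punctured surfaces.

**Sources of ideas.** Proving that a path vanishes by rewriting it indefinitely is Ladkani's method. Lemma 1 is a version of the consistency property of dimer algebras on discs (cf. [BKM]). The complete intersections in §5 and the regularity condition were suggested by [BIKR] and [ER].

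Paths are composed from left to right.

## 2. Paths in the universal cover

Give $S\setminus M$ a complete hyperbolic metric of finite area and lift $T$ to the disc. The dual graph is a tree. The ideal vertices, called *cusps*, are dense in the boundary circle. Intervals of the circle and corners of triangles are always listed counterclockwise. A cusp inherits the data $n_p,c_{p,a},\lambda_{p,i}$ of the puncture below it.

The group $\Pi=\pi_1(S\setminus M)$ acts freely on edges and on triangles, and a non-trivial element fixes at most one cusp. The neighbours of a cusp $p$, read counterclockwise from $p$, form a sequence $(x_i)_{i\in\mathbb Z}$. The stabilizer of $p$ is generated by an element $g_p$ with $g_px_i=x_{i+n_p}$.

A *state* is a function $u$ from cusps to $\mathbb Z_{\ge0}$, of total $m$, supported on the corners of some triangle. The state $m\mathbf 1_p$ is the *corner $p$*. A triangle $(p,q,r)$ has three *letters* $[pq],[qr],[rp]$. For each state $u$ supported on this triangle with $u_p\ge1$, the letter $[pq]$ gives an arrow
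$$u\to u-\mathbf 1_p+\mathbf 1_q.$$
It is *inner* if $u_r\ge1$, and a *side arrow* otherwise. Let $\widehat Q$ be the resulting quiver. Then $Q$ is the quotient by $\Pi$ of the subquiver of non-corner states and inner arrows.

Two paths in $\widehat Q$ are *equivalent* if they are related by the following *moves* on subpaths.

* A *swap with pivot $p$* is $[rp][pq]\leftrightarrow[pq][rp]$, starting at a state on $(p,q,r)$ with $u_p,u_r\ge1$.
* A *side move* is $[pq]\leftrightarrow[ps][sq]$, starting at a state supported on $\{p,q\}$, where $(p,s,q)$ is the other triangle on that edge.

Let $\gamma$ be a path from $u$ to $v$. For a point $x$ of the circle, let $\varphi_\gamma(x)$ be the number of letters $[pq]$ in $\gamma$ with $x\in(p,q]$. Moves preserve this step function. Its jump just after $x$ is $u_x-v_x$, so $u$ and $v$ determine it up to a constant. Put

$$\deg\gamma=\min\varphi_\gamma,\qquad h_x(\gamma)=u_x+\varphi_\gamma(x).$$

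**Lemma 1.** *For all states $u,v$ and every $d\ge0$ there is a path of degree $d$ from $u$ to $v$. It is unique up to equivalence.*

*Proof.* (i) Consider paths using the letters of one triangle. Suppose a letter $X$ occurs in $\gamma$ and can be applied at the initial state. Then its first occurrence can be swapped to the front, because the other two letters do not decrease the coordinate that $X$ decreases. Hence paths with the same initial state and the same letter multiplicities are equivalent.

These multiplicities are the three values of $\varphi_\gamma$. Any non-negative multiplicities with the correct jumps are realized, by induction on their sum. If $u\neq v$, start with the letter that decreases a coordinate with $u_x>v_x$. If $u=v$, the multiplicities are equal, and we start with any applicable letter.

(ii) A path whose endpoints are supported on a triangle $\Delta$ is equivalent to a path in the letters of $\Delta$. To see this, take the smallest subtree of the dual tree containing $\Delta$ and the triangles of all letters used. Suppose it has a leaf $(p,q,r)\ne\Delta$, attached along $\{p,q\}$.

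Each maximal run of letters of this leaf starts and ends at states supported on $\{p,q\}$. By (i) it is equivalent to a word in $[pq]$ and $[qr][rp]$. Side moves turn both into words in the adjacent triangle. This shrinks the subtree.

(iii) Now use induction on the distance between triangles carrying $u$ and $v$. Distance zero is (i) and (ii). Otherwise let $u$ lie on $(p,q,r)$, with the edge $\{p,q\}$ facing the triangle of $v$.

Any path $\gamma$ from $u$ to $v$ meets a state supported on $\{p,q\}$. By (ii), the part before that state is equivalent to a word in $(p,q,r)$, which must contain $[rp]$ at least $u_r$ times. By (i), $\gamma$ is equivalent to $[rp]^{u_r}\gamma'$, where $\gamma'$ starts at a fixed state on $\{p,q\}$. For any such $\gamma'$ the function $\varphi_{\gamma'}$ is constant on $(q,p]$, so prefixing $[rp]^{u_r}$ does not change the degree. Induction gives existence and uniqueness. ∎

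Let $u,v$ be non-corner states. They are *near* if their supports share at least two cusps. Suppose instead that they share exactly one cusp $p$. We say $v$ is *ahead of* $u$ if the $x_i$ in its support have larger indices than those in the support of $u$. Otherwise they have smaller indices, and $v$ is *behind* $u$.

**Lemma 2.** *Let $\gamma$ be a path from $u$ to $v$.*

1. *For each cusp $x$ and $d\ge0$ there is a path from $u$ to $v$ through the corner $x$ with $h_x=m+d$. Hence, if $h_x(\gamma)\ge m$, then $\gamma$ is equivalent to a path through that corner.*
2. *If $u$ and $v$ have disjoint supports, then $\varphi_\gamma\ge m$ on some interval.*
3. *If $v$ is behind $u$ at $p$, then $h_p(\gamma)\ge m$.*
4. *If $v$ is ahead of $u$ at $p$, then $h_p(\gamma)=\max(u_p,v_p)+\deg\gamma$. Moreover $h_x(\gamma)=h_p(\gamma)+m-u_p-v_p$, where $x$ is the last $x_i$ in the support of $u$.*

*Proof.* A degree zero path from $u$ to the corner $x$ has $\varphi(x)=m-u_x$. A degree $d$ path from that corner to $v$ has $\varphi(x)=d$. With Lemma 1 this gives (1).

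The rest follows from the jumps of $\varphi_\gamma$. In (2) the two supports lie in disjoint intervals. In (3), going round from $p$, the function first falls and then rises by $m-u_p$. In (4) it starts at $h_p-v_p$, rises by $m-u_p$, and then falls to $h_p-u_p$. ∎

A state lies in *sector $i$ at $p$* if it is supported in $\{p\}\cup[x_i,x_{i+1}]$. Every state lies in some sector.

**Lemma 3.** *A corner-free path $\gamma$ from sector $i$ to sector $i-k$ at $p$, with $k\ge2$, has $\varphi_\gamma(p)\ge k-1$. If it starts with $p$-coordinate $0$, then $\varphi_\gamma(p)\ge m+k-2$.*

*Proof.* The path meets, in this order, states supported on $\{p,x_i\},\dots,\{p,x_{i-k+1}\}$. Let their $p$-coordinates be $a_1,\dots,a_k$. Each is behind the previous one. By Lemma 2(3), the segment from the $l$-th to the next contributes at least $m-a_l\ge1$ to $\varphi_\gamma(p)$. If the initial $p$-coordinate is $0$, the segment before the first of these states contributes at least $a_1$. ∎

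## 3. Relations in $\Lambda$

Let $\mathfrak m$ be the arrow ideal of the completed path algebra, and let $\Lambda_N$ be the image of $\mathfrak m^N$ in $\Lambda$. The Jacobian ideal is closed, so $\bigcap_N\Lambda_N=0$.

For a path $\gamma$ in $\widehat Q$, define $\bar\gamma\in\Lambda$ as follows. If $\gamma$ meets a corner, put $\bar\gamma=0$. Otherwise replace each side arrow by two inner arrows using a side move, and project to $Q$. Side moves do not change $\bar\gamma$.

Consider a swap with pivot $p$ from $y$ to $y'$, and put $a=y_p$. There is an inner arrow $[qr]\colon y'\to y$. The paths $[pq][rp]$ and $[rp][pq]$ complete it to its black cycle and its white cycle, respectively. The exception is $a=m-1$: then the arrow has no white cell, and $[rp][pq]$ passes through the corner $p$.

Let $R_j$ be the path from $y$ to $g_p^jy'$ along the lifted ring. The Jacobian relations say exactly that

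$$\overline{\gamma_1[rp][pq]\gamma_2}-\overline{\gamma_1[pq][rp]\gamma_2}=\sum_{j\ge1}c_{p,a,j}\ \overline{\gamma_1R_j\,(g_p^j\gamma_2)}. \tag{2}$$

We call the paths on the right *correction terms*. Since $n_p\ge3$, each $R_j$ meets states supported on three consecutive edges $\{p,x_i\}$.

**Lemma 4.** *There are real weights on the arrows of $Q$ for which all black and white cycles have weight $1$ and all rings have the same weight $\omega>1$.*

*Proof.* Let $T$ have $n$ triangles. There are $nm(m-1)/2$ black cells and $nm(m-2)/2$ white cells. The graph dual to $Q$ is connected and bipartite, with the black cells on one side. Solving along a spanning tree, we can prescribe any cell weights whose totals on the two sides agree. So we can give black and white cells weight $1$, and each puncture disc weight $\omega=nm/(2|M|)$.

The puncture disc is bounded by $L_{p,m-1}$. Work in the cover modulo $g_p$. The strip between rings $a$ and $a+1$ contains $n_p(m-a-1)$ cells of each colour. Its black cells contain ring $a+1$, its white cells contain ring $a$, and every other arrow in it lies in one cell of each colour. So the two rings have equal weight.

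Finally, $3n=\sum n_p\ge3|M|$. By Euler's formula, $n=|M|$ only for the four-punctured sphere. Hence $\omega>1$ outside the excluded case. ∎

A corner-free path in $\widehat Q$ gets the weight of its image in $Q$. Follow a chain of moves from such a path $\gamma$, stopping if a path through a corner is reached. By (2), the value in $\Lambda$ changes by a convergent combination of corner-free correction terms, each of weight at least $\operatorname{wt}\gamma+\omega-1$.

Paths of large weight are long, because $Q$ is finite. We can therefore argue modulo any $\Lambda_N$ by *descending induction on weight*.

**Lemma 5.** *A path that meets two states with disjoint supports vanishes in $\Lambda$. If the pivot of a swap is not in the supports of both endpoints of the path, then all correction terms vanish in $\Lambda$.*

*Proof.* In the second situation, a correction term has an endpoint $y$ with $y_p=0$. It also meets states supported on $\{p,x_i\}$ and $\{p,x_{i+2}\}$. The cusps $x_i$ and $x_{i+2}$ are not adjacent, so the support of $y$ misses one of these two sets. Thus the correction term meets two states with disjoint supports, and it suffices to prove the first assertion.

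Let $\gamma$ be corner-free, with a subpath whose endpoints have disjoint supports. By Lemma 2(1),(2), this subpath can be moved to a path through a corner. No pivot lies in both of its endpoint supports. By the previous paragraph, every correction term again meets two states with disjoint supports. Descending induction on weight gives $\bar\gamma\in\Lambda_N$ for every $N$. ∎

## 4. A trace on $\Lambda$

In §§4–5 we assume that $f$ is regular. Put

$$\mathcal O=K[[z,t]],\qquad \ell_{p,i}=z+\lambda_{p,i}(t),\qquad F_{p,a}=\ell_{p,1}\cdots\ell_{p,a}.$$

We omit the subscript $p$ when it is clear. We write $[t^k]$ and $[z^k]$ for coefficients, and $\operatorname{Res}_i$ for the residue in $z$ at $z=-\lambda_{p,i}$, which lies in $K((t))$.

We use Euler's classical formula. Let $G$ be a product of $k$ distinct factors $\ell_i$, and let $y\in\mathcal O$. The sum of the residues of $y/G$ is the coefficient of $z^{k-1}$ in the remainder of $y$ modulo $G$. Consequently:

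**(E)** This sum lies in $K[[t]]$ and has constant term $[z^{k-1}]\,y(z,0)$. It defines a perfect pairing on the free $K[[t]]$-module $\mathcal O/(G)$.

### Symbols

Let $\gamma$ be a path from $u$ to $v$, and let $p$ be a cusp. To each arrow of $\gamma$ whose letter $[xy]$ has $p\in(x,y]$, assign the factor $\ell_{p,b+1}$, where $b$ is the $p$-coordinate at the start of the arrow. Let $w_p(\gamma)$ be the product of these $\varphi_\gamma(p)$ factors. Put
$$\sigma_p(\gamma)=F_{u_p}w_p(\gamma).$$

An arrow raising the $p$-coordinate to $i$ contributes $\ell_i$. The following properties are immediate.

**(S1)** At $t=0$ we have $\sigma_p(\gamma)=z^{h_p(\gamma)}$.

**(S2)** If $\gamma$ meets a state with $p$-coordinate $b$, then $F_b$ divides $\sigma_p(\gamma)$. If it meets a state with $p$-coordinate $0$, then $F_{u_p}F_{v_p}$ divides $\sigma_p(\gamma)$.

**(S3)** Side moves, and swaps with pivot other than $p$, preserve $w_p$. For a swap with pivot $p$ we have $w_p(R_j)=1$ and
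$$w_p([rp][pq])-w_p([pq][rp])=\ell_{a+1}-\ell_a=\sum_jc_{p,a,j}t^j.$$

### Definition of the trace

Let $\gamma$ go from a non-corner state $u$ to $gu$, with $g\in\Pi$. We call $g$ its *holonomy*. Put $\varepsilon(\gamma)=1$ if $g=1$ and $\deg\gamma=m-1$, and $\varepsilon(\gamma)=0$ otherwise. If $g=g_p^j$, put

$$\rho_p(\gamma)=[t^0]\ t^j\sum_{i>u_p}\operatorname{Res}_i\frac{w_p(\gamma)}{F_m}.$$

If $g$ does not fix $p$, put $\rho_p(\gamma)=0$. Call $\gamma$ *admissible* if it is corner-free, or if $g$ is not a negative power of any $g_p$.

**Lemma 6.** *If an admissible $\gamma$ meets a state with $p$-coordinate $0$, then $\rho_p(\gamma)=\varepsilon(\gamma)$.*

*Proof.* We may assume $g=g_p^j$. By (S2), $F_{u_p}$ divides $w_p(\gamma)$, so we may sum over all $i$. Let $d=\varphi_\gamma(p)$. At $z=\infty$,
$$w_p(\gamma)/F_m=z^{d-m}\sum_{k\ge0}b_kz^{-k},\qquad b_0=1,\quad b_k\in t^kK[[t]].$$
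Thus $\rho_p(\gamma)=[t^0]\,t^jb_{d-m+1}$, where $b_k=0$ for $k<0$. This proves the claim for $j\ge0$.

If $j<0$, then $\gamma$ is corner-free. Rotate it to start with $p$-coordinate $0$; this preserves $d$. Lemma 3 gives $d\ge m+3|j|-2$. Hence $d-m+1>|j|$ and $\rho_p(\gamma)=0$. ∎

For admissible $\gamma$ define

$$\tau(\gamma)=\varepsilon(\gamma)+\sum_{\text{cusps }x}\bigl(\rho_x(\gamma)-\varepsilon(\gamma)\bigr). \tag{3}$$

By Lemma 6, only cusps lying in the support of every state of $\gamma$ contribute to the sum. If $\gamma$ meets the corner $p$, then $\rho_p(\gamma)=0$ by (S2), and so $\tau(\gamma)=0$.

**Proposition 7.** *There is a continuous linear form $\tau$ on $\Lambda$ that vanishes on commutators and satisfies $\tau(\bar\gamma)=\tau(\gamma)$ for every admissible $\gamma$.*

*Proof.* Formula (3) is invariant under $\Pi$ and under side moves. It therefore defines $\tau$ on cycles of $Q$. Put $\tau=0$ on the other paths.

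*Rotation.* Moving the base point along one arrow preserves $\varepsilon$, and preserves $w_p$ whenever the holonomy fixes $p$. The range of summation in $\rho_p$ changes only if the $p$-coordinate changes between $i-1$ and $i$. In that case the cycle raises this coordinate to $i$ somewhere. Then $\ell_i$ divides $w_p$, so the $i$-th residue is zero.

*Long cycles.* We show that corner-free paths with $\tau(\gamma)\ne0$ have bounded length.

Suppose $\varepsilon(\gamma)=1$, so that $\varphi_\gamma\equiv m-1$. By Lemma 2(2), each state of $\gamma$ shares a cusp with the base state. By Lemma 3, their sectors at that cusp differ by at most $m$. So only boundedly many letters are available, and each occurs at most $m-1$ times.

Otherwise $\rho_p(\gamma)\ne0$ for some $p$ in the support of every state of $\gamma$. Put $d=\varphi_\gamma(p)$. Each residue has $t$-order at least $d$ minus a constant, so $j+d$ is bounded above. If $j<0$, Lemma 3 gives $d\ge3|j|-1$. Thus $d$ and $|j|$ are bounded.

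Exactly $2d$ letters of $\gamma$ change the $p$-coordinate. Consider the quantity $\sum_i i\,y_{x_i}/(m-y_p)$ attached to a state $y$ of $\gamma$. Each of those $2d$ letters changes it by at most $1$, and every other letter raises it by at least $1/m$. Its total change is $n_pj$. So the length is bounded.

*Relations.* Consider (2) when its terms project to cycles. By rotation invariance we may take $\gamma_1$ trivial, and we need only consider corner-free $\gamma_2$. Write
$$\tau=\rho_p+\sum_{x\ne p}(\rho_x-\varepsilon).$$
By (S3), $\rho_p$ satisfies the relation. For $x\ne p$, the function $\rho_x-\varepsilon$ takes equal values on the two paths on the left. It vanishes on the correction terms by Lemma 6.

If $a=m-1$, the first path meets the corner $p$ and must be omitted. This is harmless. The function $\rho_p$ vanishes on it. The second path meets states supported on $\{p,r\}$ and on $\{p,q\}$, so $\rho_x-\varepsilon$ vanishes on it for every $x\ne p$.

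By continuity, $\tau$ vanishes on the closed Jacobian ideal. ∎

## 5. The trace is non-degenerate

### 5.1. Blocks

Fix a non-corner state $u$ and a $\Pi$-orbit $\mathbf v$ of non-corner states. Write $e_u$ and $e_{\mathbf v}$ for the corresponding idempotents of $\Lambda$.

For $p\in\operatorname{supp}u$, the states $v\in\mathbf v$ with $v_p>0$ form finitely many $\langle g_p\rangle$-orbits. Since $n_p\ge3$, each orbit consists, in order, of states behind $u$, at most one state near $u$, and states ahead of $u$. Call the first state that is not behind $u$ *initial*. A state near $u$ is initial for each cusp it shares with $u$.

For initial $v$, put
$$P=P(v)=\operatorname{supp}u\cap\operatorname{supp}v,\qquad \Omega(v)=\{g_p^jv: p\in P,\ j\ge0\}.$$
We call $j$ the *level*. We record three consequences of the definitions.

* The sets $\Omega(v)$ partition the states of $\mathbf v$ that share a cusp with $u$ and are not behind it.
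* The pairs $(v,p)$, with $v$ initial and $p\in P(v)$, correspond bijectively to the terms of the sum in Theorem A(2).
* For $p\in P$ and $j\ge1$, the state $g_p^jv$ is ahead of $u$, and $g_p^ju$ is ahead of $v$.

Fix an initial $v$ and a degree zero path $\mu$ from $u$ to $v$. Put $a_p=\min(u_p,v_p)$ and $b_p=\max(u_p,v_p)$. Define

$$H_v=\Bigl\{(s_p)\in\bigoplus_{p\in P}F_{b_p}\mathcal O\ :\ s_p(z,0)=z^{h_p(\mu)}\psi(z)\text{ for a common }\psi\in K[[z]]\Bigr\}.$$

The series $\psi$ is a linear function of the element of $H_v$.

A path $\gamma$ from $u$ to $\Omega(v)$ has a *symbol* $\sigma(\gamma)\in H_v$. If $\gamma$ ends at $v$, put $\sigma(\gamma)=(\sigma_p(\gamma))_{p\in P}$; then $\psi=z^{\deg\gamma}$. If $\gamma$ ends at $g_p^jv$ with $j\ge1$, its symbol has $p$-component $t^j\sigma_p(\gamma)$ and all other components zero.

We repeatedly use the following observation. If $y_{j,d}$ is a product of $d$ factors $\ell_i$, then the elements $t^jy_{j,d}$, for $j,d\ge0$, form a topological basis of $\mathcal O$.

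**Lemma 8.** *There is a continuous linear map $\Phi_v\colon H_v\to e_u\Lambda e_{\mathbf v}$ with $\Phi_v(\sigma(\gamma))=\bar\gamma$ for all paths $\gamma$ from $u$ to $\Omega(v)$. The sum of the images of the $\Phi_v$ is dense in $e_u\Lambda e_{\mathbf v}$.*

*Proof.* Choose one path for each endpoint in $\Omega(v)$ and each degree. By Lemma 2(4), (S1) and (S2), their symbols form a topological basis of $H_v$. Define $\Phi_v$ by the required formula on this basis. It is continuous, because all but finitely many chosen paths have image in any given $\Lambda_N$.

Put $E(\gamma)=\bar\gamma-\Phi_v\sigma(\gamma)$. Side moves preserve $E$. Swaps whose pivot is not in both endpoint supports preserve $E$, by Lemma 5 and (S3). For any other swap, the symbols also satisfy (2), by (S3). So $E$ changes by a convergent combination of values of $E$ at higher levels.

For fixed $N$, we have $E(\gamma)\in\Lambda_N$ at all sufficiently high levels. By Lemma 1, every path is equivalent to a chosen one, on which $E$ vanishes. Descending induction on the level gives $E(\gamma)\in\Lambda_N$ for all $\gamma$. Hence $E=0$.

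A path from $u$ to a state of $\mathbf v$ outside every $\Omega(v)$ is equivalent to a path through a corner, by Lemma 2(1)–(3). Descending induction on weight now proves density. ∎

### 5.2. The pairing

A *test path for $v$* is a path $\gamma'$ of one of two kinds:

* from $v$ to $g_p^ju$, with $p\in P$ and $j\ge1$;
* from $v$ to $u$, allowed only when $|P|\ge2$.

Put $\delta=\max\varphi_\mu$. A path of degree $d$ from $u$ to $v$, followed by a path of degree $d'$ back, has degree $\delta+d+d'$. Define
$$\{s,s'\}_p=[t^0]\sum_{i>u_p}\operatorname{Res}_i\frac{ss'}{F_{u_p}F_{v_p}F_m}.$$

**Lemma 9.** *Let $x=\sum_{v'}\Phi_{v'}(\xi_{v'})$, summed over the initial states. Write $\xi_v=(s_p)$, with associated series $\psi$. For test paths for $v$ of the first and second kind, respectively,*

$$\tau(x\bar\gamma')=\{s_p,\,t^j\sigma_p(\gamma')\}_p, \tag{4}$$

$$\tau(x\bar\gamma')=\sum_{p\in P}\{s_p,\sigma_p(\gamma')\}_p-(|P|-1)\,[z^{m-1-\delta-\deg\gamma'}]\psi. \tag{5}$$

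*Proof.* By continuity we may take $x=\bar\gamma$, where $\gamma$ goes from $u$ to a state $gv$ in one of the blocks. The product $x\bar\gamma'$ is represented by $\gamma\cdot g\gamma'$. By (3), its trace vanishes unless the holonomy is trivial or fixes a cusp $q$ in the support of every state of the path.

For the first kind, the holonomy is $gg_p^j$. It is non-trivial, since $g_p^{-j}v$ is behind $u$. The endpoints of $g\gamma'$ share only the cusp $gp$, so $q=gp$. The equation $gg_p^jq=q$ then forces $gp=p$. Thus $g=g_p^k$, and $k\ge0$ because $gv$ is not behind $u$. For such $g$, formula (3) reduces to $\rho_p$, which is (4).

For the second kind, the holonomy is $g$. In the same way, either $g=1$, or $g=g_q^k$ with $q\in P$ and $k\ge1$. In both cases (3) is (5). ∎

In particular, test paths for $v$ detect only the component $\xi_v$.

**Proposition 10.** *If $\xi\in H_v$ satisfies $\tau(\Phi_v(\xi)\bar\gamma')=0$ for all test paths $\gamma'$, then $\Phi_v(\xi)=0$. Moreover,*
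$$\dim\Phi_v(H_v)=\sum_{p\in P}D_p(u_p,v_p).$$

*Proof.* Let $\mathcal R$ be the space of such $\xi$. Clearly $\ker\Phi_v\subseteq\mathcal R$. Put

$$G_p=F_m/F_{b_p},\qquad I_p=(F_m,\ F_{u_p}F_{v_p})=F_{b_p}\cdot(G_p,F_{a_p}).$$

By regularity, $G_p$ and $F_{a_p}$ are coprime. Additivity of intersection multiplicities gives
$$\dim F_{b_p}\mathcal O/I_p=D_p(u_p,v_p).$$

*Step 1: $\mathcal R\subseteq\bigoplus I_p$.* By Lemma 2(4), the elements $t^j\sigma_p(\gamma')$ in (4) span $tF_{b_p}\mathcal O$ topologically. Write $s_p=F_{b_p}s$. The vanishing of (4) says that

$$[t^{-1}]\sum_{i>b_p}\operatorname{Res}_i\frac{(s/F_{a_p})\,y}{G_p}=0\qquad\text{for all }y\in\mathcal O.$$

Replacing $y$ by $t^ky$ shows that this sum of residues always lies in $K[[t]]$. The element $F_{a_p}$ is invertible in $(\mathcal O/G_p)[t^{-1}]$. By (E), $s/F_{a_p}$ lies in $\mathcal O/G_p$. Hence $s_p\in I_p$.

*Step 2: $\bigoplus tI_p\subseteq\ker\Phi_v$.* Let $j\ge1$ and $d\ge0$, and consider paths from $u$ to $g_p^jv$.

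By Lemma 2(1), there is one through the corner $p$ whose symbol is $t^jF_m$ times $d$ factors $\ell_i$. By Lemma 2(1),(4) and (S2), there is one through another corner whose symbol is $t^jF_{u_p}F_{v_p}$ times $d$ such factors. These paths vanish in $\Lambda$, and their symbols span $tI_p$ topologically.

If $|P|=1$, then $v$ is ahead of $u$, and the same argument applies to $j=0$. Then $H_v=F_{b_p}\mathcal O$ and $\mathcal R=\ker\Phi_v=I_p$, which proves the proposition. Assume from now on that $|P|\ge2$.

*Step 3: the coefficients of $F_m$.* For $\xi\in\mathcal R$, write $s_p=A_pF_m+B_pF_{u_p}F_{v_p}$. By coprimality, $A_p$ is well defined modulo $F_{a_p}$. We obtain a linear map

$$\theta\colon\mathcal R\to\bigoplus_{p\in P}K[z]/(z^{a_p}),\qquad \xi\mapsto(A_p(z,0))_p.$$

Its kernel consists of the $\xi\in\mathcal R$ satisfying

$$s_p\in F_{u_p}F_{v_p}\mathcal O+tI_p\qquad\text{for all }p\in P. \tag{6}$$

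Take a path from $u$ to $v$ through the corner $p\in P$ with $h_p=m+d$. Its symbol lies in $\ker\Phi_v$. By (S2), its image under $\theta$ is $z^d$ in position $p$ and zero elsewhere. So $\theta$ is already surjective on $\ker\Phi_v$.

*Step 4: the kernel of $\theta$.* Suppose $\xi\in H_v$ satisfies (6). Modulo $\bigoplus tI_p$ we may assume $s_p=B_pF_{u_p}F_{v_p}$. Let $\gamma'$ be a path from $v$ to $u$ of degree $d'$. Since $F_{u_p}$ divides $\sigma_p(\gamma')$, (E) gives

$$\{s_p,\sigma_p(\gamma')\}_p=[z^{m-1}]\,B_p(z,0)z^{h_p(\gamma')}=[z^{m-1-\delta-d'}]\psi.$$

Here we used $h_p(\mu)+h_p(\gamma')-u_p-v_p=\delta+d'$. Thus (5) equals $[z^{m-1-\delta-d'}]\psi$.

Choose a cusp $x$ outside both supports at which $\varphi_\mu(x)=\delta$. By Lemma 2(1), there are paths from $u$ to $v$ through the corner $x$ of every degree $m-\delta+d$, $d\ge0$. In particular $\delta\le m$. Put
$$\mathcal K=\{\xi\in H_v:\ \xi\text{ satisfies (6) and }\psi\in z^{m-\delta}K[[z]]\}.$$
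The computation above shows that $\ker\theta\subseteq\mathcal K$.

The symbols of the paths through $x$ satisfy (6), by (S2), and have $\psi=z^{m-\delta+d}$. An element satisfying (6) with $\psi=0$ lies in $\bigoplus tI_p$. So these symbols and $\bigoplus tI_p$ span $\mathcal K$ topologically. Therefore $\mathcal K\subseteq\ker\Phi_v$ and $\mathcal K=\ker\theta$. With Step 3 this gives $\mathcal R=\ker\Phi_v$.

*Step 5: the dimension.* The map $\psi\colon H_v\to K[[z]]$ is onto, with kernel $\bigoplus tF_{b_p}\mathcal O$. Its restriction to $\mathcal K$ has image $z^{m-\delta}K[[z]]$ and kernel $\bigoplus tI_p$. Therefore

$$\dim H_v/\mathcal K=m-\delta+\sum_pD_p(u_p,v_p),\qquad \dim\ker\Phi_v/\mathcal K=\sum_pa_p.$$

It remains to show that $\delta=m-\sum a_p$. The two supports share an edge, so their union has at most four cusps. If it has four, the two unshared cusps are opposite vertices of a quadrilateral, and the jumps $u_x-v_x$ there have opposite signs.

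In every case, then, the positive and negative jumps of $\varphi_\mu$ lie in disjoint intervals. Hence
$$\delta=\sum_x\max(u_x-v_x,0)=m-\sum_pa_p.\qquad∎$$

## 6. Proof of Theorem A

**Symmetry and dimensions.** Let $f$ be regular. By Lemma 9 and Proposition 10, the sum of the spaces $\Phi_v(H_v)$ is direct and finite-dimensional. It contains no non-zero $x$ with $\tau(x\Lambda)=0$. It is dense by Lemma 8, so it equals $e_u\Lambda e_{\mathbf v}$.

Thus $\Lambda$ is finite-dimensional, $\tau$ is a symmetrizing form, and part (2) holds.

If the linear part of $f$ is regular, then $D_p(a,b)=\min(a,b)(m-\max(a,b))$. The pair $(p,m-k)$ occurs $n_pk$ times among the lists $I(u)$. Formula (1) follows from

$$\sum_{k,l=1}^{m-1}kl\min(k,l)\bigl(m-\max(k,l)\bigr)=\frac m6\sum_{k=1}^{m-1}k^2(m^2-k^2)=\frac{m^2(m^2-1)(4m^2-1)}{180}.$$

**Non-rigidity.** An arrow $\alpha$ is non-zero in $\Lambda$, so $\tau(\alpha\gamma)\ne0$ for some path $\gamma$. The cycle $\alpha\gamma$ is then not cyclically equivalent to an element of the Jacobian ideal.

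**Necessity of regularity.** Suppose $\lambda_{p,i}=\lambda_{p,k}$ with $i<k$. The definition of $w_x$ and properties (S1)–(S3) do not use regularity. Lift a cycle of $Q$ to a path $\gamma$ from $u$ to $gu$. For a cusp $x$ over $p$, put
$$\chi_x(\gamma)=t^j\,w_x(\gamma)\big|_{z=-\lambda_{p,i}}$$
if $g=g_x^j$ and $i\le u_x<k$. Put $\chi_x(\gamma)=0$ otherwise.

If the $x$-coordinate starts in $[i,k-1]$ and leaves it along $\gamma$, then $\ell_i$ or $\ell_k$ divides $w_x(\gamma)$, so $\chi_x(\gamma)=0$. Hence $\chi=\sum_x\chi_x$ is invariant under rotation.

It also satisfies (2). For $x$ equal to the pivot this is (S3). For other $x$, the two terms on the left agree and the correction terms vanish. Paths through corners contribute zero.

Finally, $\chi_x(\gamma)$ has order at least $j+\varphi_\gamma(x)$. The length bound in Proposition 7 shows that each coefficient of $\chi$ vanishes on long cycles. So each coefficient is a linear form on $\Lambda$. Since $\chi(L_{p,i}^j)=t^j$ for $j\geq 1$, the powers of $L_{p,i}$ are linearly independent in $\Lambda$.

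**Periodicity.** A Jacobian algebra has the standard complex of projective bimodules
$$P_3\to P_2\to P_1\to P_0\to\Lambda\to0$$
(see [HI, §3]). The summands of $P_0,P_3$ are indexed by vertices, and those of $P_1,P_2$ by arrows. The complex is exact at $P_1$, $P_0$ and $\Lambda$, and $P_\bullet$ is self-dual under $\operatorname{Hom}_{\Lambda^e}(-,\Lambda^e)$.

Since $\Lambda$ is symmetric, this functor is exact and sends $\Lambda$ to $\Lambda$. So the complex extends to an exact sequence
$$0\to\Lambda\to P_3\to P_2\to P_1\to P_0\to\Lambda\to0.$$
It is minimal because $W_f\in\mathfrak m^3$. The period is not $1$ or $2$, because $Q$ has more arrows than vertices.

**Wildness.** Every vertex of $Q$ has at least two incoming and two outgoing arrows. For $m\ge3$, the vertices inside triangles have three of each. The separated quiver therefore has a component that is neither Dynkin nor Euclidean. So $\Lambda/\operatorname{rad}^2\Lambda$ is wild. ∎

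## 7. Proof of Theorem B

**Lemma 11.** *Modulo commutators and $\Lambda_N$, every cycle of positive length is a linear combination of positive powers of rings.*

*Proof.* Lift the cycle to a path $\gamma$ from $u$ to $gu$. By descending induction on weight, it suffices to transform $\gamma$, by moves and rotations, into a ring power or a path through a corner.

*Case $g=1$.* Here $d=\deg\gamma\ge1$. For any arrow $\alpha\colon u\to v$, Lemma 1 shows that $\gamma$ is equivalent to $\alpha\gamma'$ with $\deg\gamma'=d-1$. Rotating moves the base point to $v$. Repeating this, we reach a corner.

*Case $g=g_p^j$ with $j\ne0$.* If $u_p=0$, the endpoints have disjoint supports. If $u_p>0$ and $j<0$, then $gu$ is behind $u$. In both cases Lemma 2 applies.

Otherwise $h_p(\gamma)=u_p+d$, where $d=\deg\gamma$. If $d=0$, then $\gamma$ is equivalent to a ring power. If $h_p(\gamma)\geq m$, Lemma 2(1) applies. In the remaining case choose an arrow $\alpha$ from $u$ that raises the $p$-coordinate. By Lemmas 1 and 2(4), $\gamma$ is equivalent to $\alpha\gamma'$ with $\deg\gamma'=d-1$. Rotating raises $u_p$ and preserves $d$. Repeat until $h_p\ge m$.

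*Case $g$ fixes no cusp.* Consider the edges crossed by the axis of $g$ in the dual tree. Consecutive edges share a cusp. If each were ahead of the previous one, they would all share one cusp, which $g$ would fix. So some edge $E$ is followed by an edge $E'$ behind it.

The periodic path formed by the translates of $\gamma$ meets $E$. The period starting there meets $E'$. Lemma 2(3) applies to the segment between them. ∎

**Proof of (1).** Let $D$ be the number in formula (1), and put $N=D+2$. Let $V$ be the space of potentials modulo cyclic equivalence and $\mathfrak m^N$.

Let $\mathcal G$ be the group of automorphisms of $KQ/\mathfrak m^N$ fixing the vertices. Let $\mathcal F$ be the set of tuples $f$ of polynomials of degree $<N$, without constant term, whose linear part is regular. Both are non-empty open subsets of affine spaces. Consider the morphism
$$\mathcal G\times\mathcal F\to V,\qquad(\phi,f)\mapsto\phi(W_f).$$

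The image of its differential at $(1,f)$ is spanned by the ring powers and the elements $\sum_\alpha\eta_\alpha\partial_\alpha W_f$, where $\eta_\alpha$ is a combination of paths parallel to $\alpha$. The latter elements form the image of the Jacobian ideal in $V$. By Lemma 11 the differential is onto. So the morphism is dominant, and its image contains a dense open set $U$.

A potential with truncation in $U$ is right-equivalent to $W'=W_f+W''$, with $f\in\mathcal F$ and $W''\in\mathfrak m^N$. Let $J$ and $J'$ be the closed Jacobian ideals of $W_f$ and $W'$. By Theorem A, $J$ has codimension $D$, so $\mathfrak m^D\subseteq J$.

The generators of $J$ and $J'$ agree modulo $\mathfrak m^{D+1}$. Hence $J'\subseteq J\subseteq J'+\mathfrak m^{D+1}$. In particular $\mathfrak m^D\subseteq J'+\mathfrak m^{D+1}$. Iterating and using that $J'$ is closed gives $\mathfrak m^D\subseteq J'$. Thus $J'=J$.

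**Proof of (2).** Suppose $W$ is a rigid potential on $Q$. Then the linear map $(\eta_\alpha)\mapsto\sum\eta_\alpha\partial_\alpha W$ is onto $V$, and it stays onto over the algebraic closure. Surjectivity is an open condition on the class of $W$ in $V$. So it holds at some point of $U$.

At that point the Jacobian algebra is symmetric and $\Lambda_N=0$. As in §6, its symmetrizing form gives a non-zero functional on $V$ that kills the image of this map. This is a contradiction. Rigid potentials are non-degenerate and remain rigid under mutation [DWZ], so the statement extends to the mutation class.

**Proof of (3).** Mizuno [Mi, Theorem 1.1] proved the following. If a Jacobian algebra is finite-dimensional and self-injective, then mutation at a vertex that is fixed by the Nakayama permutation and lies on no 2-cycle gives a derived equivalent finite-dimensional Jacobian algebra.

For a symmetric algebra the Nakayama permutation is trivial, and symmetry is a derived invariant [Ri]. This proves the first assertion.

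By [DWZ, Corollary 7.4], every potential outside the zero sets of a certain countable family of non-zero polynomial functions is non-degenerate. Add to this family a non-zero polynomial vanishing outside $U$. Over an uncountable field some potential avoids all these zero sets. It is non-degenerate, and its Jacobian algebra is finite-dimensional and symmetric by (1). Its mutations give the required potentials. ∎

## References

[Ab] E. Abrikosov, *Potentials for moduli spaces of $A_m$-local systems on surfaces*, arXiv:1803.06353.

[Am] C. Amiot, *Cluster categories for algebras of global dimension 2 and quivers with potential*, Ann. Inst. Fourier 59 (2009).

[BDP] T. Brüstle, G. Dupont, M. Pérotin, *On maximal green sequences*, IMRN (2014).

[BIKR] I. Burban, O. Iyama, B. Keller, I. Reiten, *Cluster tilting for one-dimensional hypersurface singularities*, Adv. Math. 217 (2008).

[BKM] K. Baur, A. King, B. Marsh, *Dimer models and cluster categories of Grassmannians*, Proc. London Math. Soc. 113 (2016).

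[CT] W. Chang, Q. Tang, *Obstructions to Jacobi-finiteness of quivers with potentials*, arXiv:2609.11200.

[DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations I: Mutations*, Selecta Math. 14 (2008).

[ER] P. Etingof, E. Rains, *Central extensions of preprojective algebras, the quantum Heisenberg algebra, and 2-dimensional complex reflection groups*, J. Algebra 299 (2006).

[ES] K. Erdmann, A. Skowroński, *Weighted surface algebras*, arXiv:1703.02346.

[FG] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).

[GLM] J. Geuenich, D. Labardini-Fragoso, J. L. Miranda-Olvera, *Quivers with potentials associated to triangulations of closed surfaces with at most two punctures*, Sém. Lothar. Combin. 84 (2022).

[GLS] C. Geiss, D. Labardini-Fragoso, J. Schröer, *The representation type of Jacobian algebras*, Adv. Math. 290 (2016).

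[Go] A. Goncharov, *Ideal webs, moduli spaces of local systems, and 3d Calabi–Yau categories*, in Algebra, Geometry, and Physics in the 21st Century, Birkhäuser, 2017.

[GS] A. Goncharov, L. Shen, *Donaldson–Thomas transformations of moduli spaces of G-local systems*, arXiv:1602.06479.

[HI] M. Herschend, O. Iyama, *Selfinjective quivers with potential and 2-representation-finite algebras*, Compos. Math. 147 (2011).

[La1] S. Ladkani, *On Jacobian algebras from closed surfaces*, arXiv:1207.3778.

[La2] S. Ladkani, *From groups to clusters*, in Representation Theory – Current Trends and Perspectives, EMS, 2017.

[LF] D. Labardini-Fragoso, *Quivers with potentials associated to triangulated surfaces*, Proc. London Math. Soc. 98 (2009).

[Mi] Y. Mizuno, *On mutations of selfinjective quivers with potential*, J. Pure Appl. Algebra 219 (2015), arXiv:1210.3166.

[Ri] J. Rickard, *Derived equivalences as derived functors*, J. London Math. Soc. 43 (1991).

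[Sm] I. Smith, *Floer theory of higher rank quiver 3-folds*, Comm. Math. Phys. 388 (2021).

[TV] S. Trepode, Y. Valdivieso-Díaz, *On finite dimensional Jacobian algebras*, arXiv:1207.1917.
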